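\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pout}{p_{\mathrm{out}}}
\newcommand{\tub}{\tau_m^{\mathrm{ub}}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}

\begin{document}
\title{Matching Bounds on Multi-hop Transmission Capacity with Dynamic Routing Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the end-to-end transmission capacity of a multi-hop wireless network whose routes are selected dynamically from a dense Poisson field of relays. Chen and Andrews bounded this capacity from above, and left open how large the gap is and how it grows with the number $m$ of relays on a route. Let $\kappa$ be the mean number of relays that decode a transmission. For independent links we find the gap as $\kappa\to\infty$, uniformly in $m$, in terms of the probability that a Gaussian bridge stays in an interval. In normalized units, the gap vanishes if and only if $m=o(\sqrt{\ln\kappa})$, and on long routes it is asymptotic to $\pi^2/\ln\kappa$ per hop. For every fixed $\kappa>1$ the gap grows linearly in $m$. We then drop the independence assumption and let all links in a time slot see the same interferers. Under Rayleigh fading with path loss exponent $\alpha$, the capacity is asymptotic to $\frac{2}{\alpha}\cdot\frac{m}{m+1}$ times the earlier bound, again uniformly in $m$.
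\end{abstract}

\section{Introduction}

A packet that crosses a wireless network in several hops can usually do so along many routes. Which of them work depends on the node positions and the current channel states. Choosing the route after these are known raises the throughput, but it is hard to say by how much. Candidate routes share relays, links and interferers, so the expected number of working routes does not tell how likely it is that one exists.

We study this question in the Poisson model of Chen and Andrews \cite{CA}. Our aim is to obtain upper and lower bounds on the capacity that agree when relays are plentiful, with no restriction on the number of hops.

\subsection{Related Work and Motivation}

Transmission capacity is the largest density of successful transmissions that is compatible with an outage constraint $\epsilon$ \cite{WYAV,WA}. It was extended to predetermined multi-hop routes in \cite{AWKH}. Chen and Andrews \cite{CA} allowed any route through $m$ relays of a Poisson process. They showed that the outage probability is at least $\exp(-\E N_m)$, where $N_m$ is the number of working routes. They computed this mean and deduced that
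\begin{equation}\label{eq:CA}
T_m(\epsilon)\le\frac{1-\epsilon}{KR^2}\,\tub,\qquad
\tub:=m\ln\kappa+\ln G-\ln(m+1)-\ln\ln\frac1\epsilon ,
\end{equation}
whenever the right side is positive. Here $R$ is the source-destination distance, $K$ and $G$ are channel constants, and $\kappa$ is the mean number of relays that decode a transmission. They conjectured that their outage bound is tight for small $m$ and may be loose for large $m$. They left the gap to the true capacity, and its growth with $m$, as an open problem.

With independent links the network is a random connection model, and later work has studied the moments of $N_m$ in that setting. Kartun-Giles and Kim \cite{KK} found the variance for three hops, and Privault \cite{Pr} gave formulas for higher moments. Liu and Privault \cite{LP} obtained normal approximations and connectivity estimates for a fixed number of hops and fixed endpoints as the density grows. At the capacity threshold, however, the endpoints move apart as the density grows, and the number of hops may grow too. Hop counts over long distances have been studied for the hard disk model \cite{DMPP,YCG,DG} and for space-time SINR graphs \cite{BBM}. Shared interferers are known to reduce diversity with several antennas or a cooperating relay \cite{Ha,TJJ}. We know of no earlier result that determines the gap in \eqref{eq:CA}.

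Our correction for long routes is of the type predicted by Brunet and Derrida \cite{BD} for fronts with a cutoff. Such corrections were proved by B\'erard and Gou\'er\'e \cite{BG} for branching random walks with selection, and by Mallein and Ramassamy \cite{MR} for a directed random graph on the line. Counting only the paths that stay between two barriers is a standard method for branching random walks, see e.g.\ \cite{GHS}. Here it has to be carried out in the plane, with both endpoints fixed and with routes that merge as well as split.

\subsection{Contributions and Organization}

The main contributions are the following.

(1) For independent links, Theorem \ref{thm:main} subtracts an explicit term from $\tub$ and shows that the result is both an upper and a lower bound, up to an error that is uniform in $m$. The error tends to zero for $m=o((\ln\kappa)^2/\ln\ln\kappa)$, and for larger $m$ it is negligible compared with the new term.

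(2) Corollary \ref{cor:gap} settles the tightness conjecture for dense relays. The normalized gap in \eqref{eq:CA} tends to zero exactly when $m=o(\sqrt{\ln\kappa})$, and it is asymptotic to $\pi^2m/\ln\kappa$ on long routes. Corollary \ref{cor:fixed} shows that the slope $\ln\kappa$ in \eqref{eq:CA} is too large for every fixed $\kappa>1$.

(3) Theorem \ref{thm:sir} removes the assumption that links in the same slot are independent. For Rayleigh fading it gives the capacity to first order, uniformly in $m$. The capacity is smaller than \eqref{eq:CA} by the factor $\frac2\alpha\cdot\frac m{m+1}$.

Section \ref{sec:model} describes the models. Section \ref{sec:main} develops the outage bounds and then the capacity results, which are interpreted in Section \ref{sec:disc}. The longer proofs are in the appendices.

\section{Models and Preliminaries}\label{sec:model}

\subsection{Models and Assumptions}

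We use the setting of \cite{CA}, with one transmission per hop and no constraint on route length. Active transmitters have density $\lambda_t$. Relays form an independent homogeneous Poisson process of density $\frac{1-\gamma}{\gamma}\lambda_t$, where $0<\gamma<1$. A typical source $\Sc$ and its destination $\Dc$ are a distance $R$ apart.

A \emph{chain} is a sequence of distinct nodes, and it \emph{works} if all its links succeed. A \emph{route} is a chain $x_0=\Sc,x_1,\dots,x_m,x_n=\Dc$ through $m\ge1$ relays, where $n=m+1$. Hop $j$ takes place in slot $j$. The outage probability $\pout$ is the probability that no route works. For $0<\epsilon<1$, the transmission capacity is
\[
T_m(\epsilon)=(1-\epsilon)\sup\{\lambda_t/n:\ \pout\le\epsilon\},\qquad \sup\emptyset:=0 .
\]

A link of length $d$ succeeds with probability $G\exp(-\lambda_tKd^2)$, where $0<G\le1$. We multiply all lengths by $\sqrt{\lambda_tK}$. The success probability then becomes $Ge^{-d^2}$, and the relay density becomes
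\[
\rho=\frac{\kappa}{\pi G},\qquad\text{where}\quad \kappa=\frac{G\pi(1-\gamma)}{\gamma K}.
\]
We put $\Sc=(0,0)$ and $\Dc=(r,0)$, with $r^2=\lambda_tKR^2$. Setting $\tau=r^2/n$, we have
\[
T_m(\epsilon)=\frac{1-\epsilon}{KR^2}\,\tau_m(\epsilon),\qquad \tau_m(\epsilon):=\sup\{\tau:\ \pout\le\epsilon\}.
\]
We call $\tau_m(\epsilon)$ the normalized capacity and write $L=\ln\kappa$. The dense relay limit $\kappa\to\infty$ corresponds to $\gamma\to0$. Constants $c,C>0$ may change from line to line. They, and the constants in $O(\cdot)$, never depend on $\kappa$, $m$ or $\tau$.

\begin{table}[h]
\caption{Summary of Notation}
\centering
\begin{tabular}{ll}
$m$, $n=m+1$ & numbers of relays and hops on a route\\
$\kappa$, $L=\ln\kappa$ & mean number of relays that decode a transmission, and its logarithm\\
$\rho$, $r$ & relay density and $\Sc$--$\Dc$ distance after rescaling\\
$\tau=r^2/n$, $s=mL-\tau$ & normalized contention density, and its offset from $mL$\\
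$\tau_m(\epsilon)$, $\tub$ & normalized capacity, and the bound \eqref{eq:CA}\\
$Q_n(w,a)$, $\nu(w)$ & confinement probability and decay rate of a Gaussian walk\\
$\Delta_m$, $\Ec$ & correction and error terms in Theorem \ref{thm:main}
\end{tabular}
\end{table}

\subsection{Per-Hop Success Probability}

We consider two joint laws for the links. Both have the exponential marginals above.

\subsubsection{Independent links} Given the relay positions, links between distinct pairs of nodes are independent, as assumed in \cite{CA}. A pair may keep one state for the whole session or have it redrawn in each slot. The proofs cover both versions. This model is used everywhere except in Theorem \ref{thm:sir} and its proof.

\subsubsection{Shared interferers} In slot $j$ the interferers form a Poisson process $\Pi_j$, of density $1/K$ after rescaling. These processes are independent of each other and of the relays. The link from $x$ to $y$ succeeds in slot $j$ if
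\[
h_{xy}|x-y|^{-\alpha}\ge\beta\sum_{z\in\Pi_j}h_{zy}|z-y|^{-\alpha},
\]
where $\alpha>2$ and $\beta>0$. The fading gains are unit exponentials, independent across pairs and slots. Given $\Pi_j$, a link of length $d$ into $y$ succeeds with probability $e^{-H_j(y,d)}$, where
\[
H_j(y,d)=\sum_{z\in\Pi_j}f(|z-y|/d),\qquad f(t)=\ln(1+\beta t^{-\alpha}).
\]
Averaging over $\Pi_j$ gives the exponential form with $G=1$ and $K=\int_{\mathbb R^2}(1-e^{-f(|z|)})\,dz$ \cite{BBMu}. Since $-tf'(t)=\alpha(1-e^{-f(t)})$, integration by parts gives
\begin{equation}\label{eq:alpha}
\frac1K\int_{\mathbb R^2}f(|z|)\,dz=\frac\alpha2 .
\end{equation}

All first moments below are computed by the Mecke formula \cite{LPe}. It states that the expected number of $k$-tuples of distinct relays with a given property is the integral, against $\rho^k\,dx_1\cdots dx_k$, of the probability that the property holds after $x_1,\dots,x_k$ are added to the process.

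\subsection{Gaussian Walks in an Interval}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $w\ge1$, let $e^{-\nu(w)}$ be the largest eigenvalue of the operator
\[
(\mathsf Pg)(x)=\int_0^w\varphi(x-y)g(y)\,dy
\]
on square integrable functions on $[0,w]$. Let $X_0,\dots,X_n$ be a walk with standard normal steps, conditioned on $X_0=0$ and $X_n=w$. Define
\[
Q_n(w,a)=\PP(-a\le X_j\le w+a\ \text{ for }0<j<n).
\]

\begin{lemma}\label{lem:walk}
The following hold with an absolute constant $C$.

(1) For $1\le w\le w'$,
\[
\frac{\pi^2}{2(w+2)^2}\le\nu(w)\le\frac{\pi^2}{2w^2},\qquad 0\le\nu(w)-\nu(w')\le\frac{\pi^2(w'-w)}{w^3}.
\]

(2) Consider a walk with independent $N(b,1)$ steps, with any drift $b$ and any starting point. Its next $k$ positions all lie in a given interval of length $w\ge1$ with probability at most $C\sqrt w\,e^{-k\nu(w)}$.

(3) For $n\ge2$, $w\ge4$ and $|a|\le1$, we have $|\ln Q_n(w,a)+n\nu(w+2a)|\le C\ln(nw)$.

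(4) For $n\ge2$ and $w_*\ge5$, the function $\ln Q_n$ is Lipschitz on the square $|w-w_*|\le\frac12$, $|a|\le\frac12$, with constant $C(\ln(nw_*)+n/w_*^3)$.
\end{lemma}

\begin{IEEEproof}
Parts (1)--(3) are estimates of a classical kind. Log-concavity turns the crude estimate (3) into the finer statement (4). See Appendix \ref{app:walk}.
\end{IEEEproof}

\section{Main Results}\label{sec:main}

We first bound the outage probability from both sides for a general family of routes. We then find a family that accounts for nearly all successful sessions, and invert the resulting bounds to obtain the capacity.

\subsection{Outage Probability Analysis for a General Family of Routes}

Let $\mathcal A\subset\mathbb R^{2m}$ be a measurable set of relay vectors, and let $N$ be the number of working routes in $\mathcal A$. To \emph{plant} $z\in\mathcal A$ means to add its $m$ points to the relay process and to force its $n$ links to succeed.

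\begin{lemma}\label{lem:poisson}
Let $\mu=\E N<\infty$. Suppose that after any $z\in\mathcal A$ is planted, the probability that another working route in $\mathcal A$ uses an added point is at most $\vartheta$. Then
\[
e^{-\mu}\le\PP(N=0)\le e^{-\mu}+\vartheta .
\]
\end{lemma}

\begin{IEEEproof}
Let $M$ be the mean measure of the working routes in $\mathcal A$, which has mass $\mu$. Let $N_z$ count the other working routes that use an added point. For $g(t)=\E(1-t)^N$, the Mecke formula gives
\[
-g'(t)=\E\big[N(1-t)^{N-1}\big]=\int_{\mathcal A}\E(1-t)^{N+N_z}\,M(dz).
\]
Hence $\mu(g-\vartheta)\le-g'\le\mu g$. Integrate from $g(0)=1$ to $g(1)=\PP(N=0)$.
\end{IEEEproof}

The left inequality needs no hypothesis and is \cite[Theorem 1]{CA}. The argument is the usual one behind Janson's inequality and Poisson approximation by monotone coupling \cite{Ja,BHJ}.

\subsection{Outage Probability Analysis for Routes in a Corridor}

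Set $s=mL-\tau$, $u=r/n$, $\sigma=\sqrt2\,u$ and $w=L/\sigma$. For a point $x=(x^{(1)},x^{(2)})$ used as the $j$th node of a route, define
\[
V_j(x)=\frac{jL}{n}-2u\,(x^{(1)}-ju).
\]
Then $V_0(\Sc)=0$ and $V_n(\Dc)=L$. Completing the square gives
\begin{equation}\label{eq:tilt}
\rho Ge^{-|y-x|^2}=e^{s/n}\,e^{V_j(y)-V_{j-1}(x)}\,q(y-x),\qquad q(z):=\pi^{-1}e^{-|z-(u,0)|^2}.
\end{equation}
Under the probability density $q$, the increment of $V$ is $N(L/n,\sigma^2)$. The second coordinate moves by an independent $N(0,\frac12)$ step.

Multiplying \eqref{eq:tilt} along a route shows that the mean measure of working routes is $Ge^s/n$ times the law of a planar Gaussian bridge from $\Sc$ to $\Dc$. The total mass $Ge^s/n$ is the mean found in \cite{CA}. The expected number of working routes that stay in the \emph{corridor} $-a\le V_j(x_j)\le L+a$ is therefore
\[
\mu(a)=\frac{Ge^s}{n}\,Q_n(w,a/\sigma).
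\]

Informally, $e^{V_j(x)}$ measures the number of chains that lead from $\Sc$ to the vicinity of $x$, and $e^{L-V_j(x)}$ measures the number that continue to $\Dc$. Routes far outside $0\le V\le L$ thus come in rare, large groups. They raise the mean but hardly lower the outage probability.

\begin{lemma}\label{lem:short}
There are constants $A$ and $\kappa_0$, depending only on $G$, with the following property. Let $\delta=A\ln L$, $\kappa\ge\kappa_0$, $2\le n\le L^5$ and $mL/2\le\tau\le2mL$.

(1) If $\mu(\delta)\le L$, then $\pout\ge e^{-\mu(\delta)}-1/L$.

(2) If $\mu(-\delta)\le L$, then with probability at least $1-e^{-\mu(-\delta)}-1/L$ there is a working route whose relays all satisfy $\delta\le V_j(x_j)\le L-\delta$ and $|x_j^{(2)}|\le\sqrt n\ln L$.
\end{lemma}

\begin{IEEEproof}
A route that leaves the wider corridor contains one of three kinds of unlikely chain. Two routes in the narrower corridor rarely meet, so Lemma \ref{lem:poisson} applies. See Appendix \ref{app:short}.
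\end{IEEEproof}

On very long routes unlikely chains do occur. The next lemma shows that they are too sparse to help. It holds for every $\kappa>1$.

\begin{lemma}\label{lem:long}
There is an absolute constant $C_0$ with the following property. Let $\kappa>1$, $v>0$, $W\ge1$, $0<\eta\le1$ and $\omega:=W/(\sqrt2v)\ge1$. Suppose that
\begin{equation}\label{eq:cond}
L-v^2\le\nu(\omega)-\eta\qquad\text{and}\qquad C_0\,\rho\,(L+1)^{3/2}W^3\sqrt\omega\,e^{-W}\le\eta^4 .
\end{equation}
If $r\ge n(v+\eta/v)$, then
\[
1-\pout\le\frac2n+\Big(\frac2e\Big)^m+2\exp\Big(-\frac{n\eta-4v\sqrt{L+\ln n}-W}{4W}\Big).
\]
\end{lemma}

\begin{IEEEproof}
A route that advances faster than $v$ per hop contains many disjoint unlikely chains. We count these chains and ignore the rest of the route. See Appendix \ref{app:long}.
\end{IEEEproof}

\subsection{Transmission Capacity with Independent Links}

Define
\[
w_m=\sqrt{\frac{(m+1)L}{2m}},\qquad \Delta_m=-\ln Q_{m+1}(w_m,0),\qquad
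\Ec=\frac{(\ln L)^2}{\sqrt L}+\frac{(m+1)\ln L}{L^2}.
\]

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1)$ and $G\in(0,1]$. There are constants $C$ and $\kappa_0$ such that, for all $\kappa\ge\kappa_0$ and all $m\ge1$,
\[
\Big|\,\frac{KR^2}{1-\epsilon}\,T_m(\epsilon)-\Big(m\ln\kappa+\ln G-\ln(m+1)-\ln\ln\frac1\epsilon-\Delta_m\Big)\Big|\le C\,\Ec .
\]
\end{theorem}

\begin{IEEEproof}
For $n\le L^5$ we invert Lemma \ref{lem:short}. For larger $n$ the upper bound comes from Lemma \ref{lem:long}, and the lower bound from joining shorter routes by oriented percolation. See Appendix \ref{app:main}.
\end{IEEEproof}

Put $\nu_*=\nu(\sqrt{L/2})$. By Lemma \ref{lem:walk}(1), $\nu_*\sim\pi^2/L$ and $|\nu(w_m)-\nu_*|\le\pi^2/(mL)$. Lemma \ref{lem:walk}(3) then gives
\begin{equation}\label{eq:Delta}
\Delta_m=n\nu_*+O(\ln(nL)).
\end{equation}

\begin{corollary}\label{cor:gap}
Let $\kappa\to\infty$, with $m$ depending on $\kappa$ in any way.

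(1) $\tub-\tau_m(\epsilon)=(1+o(1))\Delta_m+o(1)$.

(2) $\tub-\tau_m(\epsilon)\to0$ if and only if $m=o(\sqrt L)$.

(3) If $m/(L\ln L)\to\infty$, then $\tub-\tau_m(\epsilon)\sim\pi^2m/L$.
\end{corollary}

\begin{IEEEproof}
If $n\le L^{3/2}$, then $\Ec=o(1)$. Otherwise \eqref{eq:Delta} gives $\Delta_m\ge cn/L$, so $\Ec=o(\Delta_m)$. This proves (1), and (3) follows from \eqref{eq:Delta}.

For (2), the position $X_j$ of the bridge has mean $jw_m/n$ and variance $j(n-j)/n\le jm/n$. Hence $\PP(X_j<0)\le\frac12e^{-jL/(4m^2)}$. Using $j=1$ for a lower bound, and symmetry and a union bound for an upper bound, we get
\[
\Phi\Big(-\frac{\sqrt{L/2}}{m}\Big)\le1-e^{-\Delta_m}\le\frac1{e^{L/(4m^2)}-1}.
\]
So $\Delta_m\to0$ if and only if $L/m^2\to\infty$.
\end{IEEEproof}

\begin{corollary}\label{cor:fixed}
For every fixed $\kappa>1$ and $G$ there is $\eta>0$ such that $\limsup_{m\to\infty}\tau_m(\epsilon)/m\le\ln\kappa-\eta$ for all $\epsilon\in(0,1)$.
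\end{corollary}

\begin{IEEEproof}
In Lemma \ref{lem:long} take $\eta=W^{-3}$ and $v^2=L-4\eta$. If $W$ is large enough, then $\nu(\omega)\ge5\eta$ by Lemma \ref{lem:walk}(1), both conditions in \eqref{eq:cond} hold, and $(v+\eta/v)^2\le L-\eta$. Thus $\pout\to1$ as $m\to\infty$, uniformly over $\tau\ge n(L-\eta)$.
\end{IEEEproof}

\subsection{Transmission Capacity with Shared Interferers}

When links share their interferers, the leading term itself changes.

\begin{theorem}\label{thm:sir}
In the model with shared interferers, fix $\alpha>2$, $\beta>0$ and $\epsilon\in(0,1)$. As $\kappa\to\infty$, uniformly in $m\ge1$,
\[
T_m(\epsilon)=(1+o(1))\,\frac{1-\epsilon}{KR^2}\cdot\frac2\alpha\cdot\frac{m^2}{m+1}\,\ln\kappa .
\]
\end{theorem}

\begin{IEEEproof}
For a typical set of interferers, a long link succeeds with probability about $e^{-\alpha d^2/2}$ by \eqref{eq:alpha}, although the average is $e^{-d^2}$. Each of the first $m$ hops can therefore cover about $\sqrt{2L/\alpha}$. The last hop has only one possible receiver and covers $o(\sqrt L)$. See Appendix \ref{app:sir} for the complete proof.
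\end{IEEEproof}

\section{Discussion}\label{sec:disc}

\textbf{The Number of Relays.} With independent links and any sufficiently large $\kappa$, the linear growth in $m$ suggested by \eqref{eq:CA} is real and persists for arbitrarily long routes. By Theorem \ref{thm:main} and \eqref{eq:Delta}, the upper and lower limits of $\tau_m(\epsilon)/m$ as $m\to\infty$ are both
\[
L-\nu\big(\sqrt{L/2}\big)+O\Big(\frac{\ln L}{L^2}\Big)=L-\frac{\pi^2}{L}+O(L^{-3/2}).
\]
Overlap between routes thus costs only a second-order term per hop.

\textbf{Outage Probability Constraint.} In Theorem \ref{thm:main}, $\epsilon$ enters the explicit terms only through $\ln\ln(1/\epsilon)$, which supports the weak dependence predicted in \cite{CA}. It matters that $\epsilon$ is fixed first. The source has no working link with probability $e^{-\kappa}$, so the capacity is zero for $\epsilon<e^{-\kappa}$, however large $m$ is.

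\textbf{Interference Correlation.} Shared interferers cost far more than shared relays. For $m=1$ the bound \eqref{eq:CA} is exact with independent links, yet with shared interferers it is asymptotically too large by the factor $\alpha$. The proof places the last relay near the destination, in line with an observation made in \cite{TJJ} for a single relay.

\textbf{Limitations and Future Directions.} The matching bounds are asymptotic in $\kappa$. The errors decay slowly, and we have not optimized the constants. We do not determine the capacity at a fixed $\kappa$, the exact size of the $O(\ln L/L^2)$ term per hop, or the second-order term in Theorem \ref{thm:sir}. Retransmissions, noise and interference that is correlated across slots are not treated.

\appendices

\section{Proof of Lemma \ref{lem:walk}}\label{app:walk}

(1) After rescaling $[0,w]$ to $[0,1]$,
\[
e^{-\nu(w)}=\sup_g\int e^{-\xi^2/(2w^2)}|\hat g(\xi)|^2\,d\xi ,
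\]
where $g$ has unit norm and support in $[0,1]$, and $\hat g$ is its unitary Fourier transform. So $\nu$ is nonincreasing. Jensen's inequality for the power $w^2/w'^2\le1$ gives $\nu(w')\ge\nu(w)w^2/w'^2$. Jensen's inequality with $g(x)=\sqrt2\sin\pi x$ gives $\nu(w)\le\pi^2/(2w^2)$. Together these give the bound on $\nu(w)-\nu(w')$.

For the lower bound let $\psi(y)=\sin\frac{\pi(y+1)}{w+2}$. It is positive on $[0,w]$, and $\varphi*\psi=e^{-\pi^2/(2(w+2)^2)}\psi$. By the Schur test it suffices to show that $\mathsf P\psi\le\varphi*\psi$ on $[0,w]$. By symmetry, this follows if $\int_0^\infty\varphi(x+t)\psi(-t)\,dt\ge0$ for $x\ge0$.

Let $\zeta(t)=\frac2\pi(1-t)$ for $t\le1$ and $\zeta(t)=1-t$ for $t>1$. Then $\psi(-t)\ge\frac{\pi}{w+2}\zeta(t)$ and $e^{-xt}\zeta(t)\ge e^{-x}\zeta(t)$. Since $\varphi(x+t)=\varphi(x)e^{-xt}e^{-t^2/2}$, it remains to note that $\int_0^\infty\zeta(t)e^{-t^2/2}dt>0.29-0.21>0$.

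(2) If $k\le w^2+2$, then $k\nu(w)\le C$ and the claim is trivial. Otherwise condition on the first position $x$ and take the interval to be $[0,w]$. On the event in question, the remaining $k-1$ steps have total displacement $y$ with $|y|\le w$. Their likelihood ratio with respect to zero drift is $e^{by-(k-1)b^2/2}\le e^{y^2/(2(k-1))}\le e^{1/2}$. With zero drift the probability is $\langle\varphi(x-\cdot),\mathsf P^{k-2}1\rangle\le\sqrt w\,e^{-(k-2)\nu(w)}$.

(3) Put $\ell=w+2a$ and $\nu=\nu(\ell)$, and let $\mathsf P$ act on $[0,\ell]$. For $x,y\in[-1,\ell+1]$, let $F_n(x,y)$ be the probability that the $n$-step bridge from $x$ to $y$ has all inner positions in $[0,\ell]$. Then $Q_n(w,a)=F_n(a,w+a)$. With $\varphi_n$ the $N(0,n)$ density,
\[
F_n(x,y)=\frac{k_n(x,y)}{\varphi_n(y-x)},\qquad k_n(x,y):=\langle\varphi(x-\cdot),\mathsf P^{n-2}\varphi(y-\cdot)\rangle .
\]
If $n\le\ell^2$, then $F_n\le1\le Ce^{-n\nu}$. If $n>\ell^2$, then $\varphi_n(y-x)\ge c/\sqrt n$ and $k_n\le e^{-(n-2)\nu}$. This proves the upper bound on $F_n$.

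We next show that $F_n\ge c/n^2$ for $n\le4\ell^2$. By comparison with a Brownian bridge, the $n$-step bridge from $0$ to $0$ has range at most $\ell/4$ with probability at least $c$. Cyclic shifts of its increments preserve its law and its range, and the shift that starts at the minimum makes it nonnegative (as in \cite{Ve}). So it stays in $[0,\ell/4]$ with probability at least $c/n$. Hence $F_n(x,y)\ge c/n$ if $x,y\in[0,3\ell/4]$, and by symmetry also if $x,y\in[\ell/4,\ell]$.

For any other $x,y\in[0,\ell]$, the position at time $\lfloor n/2\rfloor$ has mean in $[\ell/4,3\ell/4]$ and variance at most $\ell^2$. It lies in that interval with probability at least $c$, and the preceding bound applies to both halves.

Finally let $x,y\in[-1,\ell+1]$. The first inner position, and then the last one given the first, has mean in $[-1,\ell+1]$ and variance in $[\frac12,1]$. Each lies in $[0,\ell]$ with probability at least $c$, which reduces this case to the previous ones.

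Now let $n>4\ell^2$ and $n_0=\lceil\ell^2\rceil$. The bound just proved gives $k_{n_0}\ge c\ell^{-5}$, so $k_n\ge c\ell^{-10}\langle1,\mathsf P^{n-2n_0}1\rangle$. The normalized top eigenfunction of $\mathsf P$ is nonnegative and at most $e^\nu\|\varphi\|_2\le C$. Thus $\langle1,\mathsf P^j1\rangle\ge ce^{-j\nu}$, and $F_n\ge k_n\ge c\ell^{-10}e^{-n\nu}$.

(4) Write $X_j=jw/n+\xi_j$, where the law of $\xi$ does not depend on $w$. The constraints defining $Q_n$ are linear in $(\xi,w,a)$. Marginals of log-concave functions are log-concave \cite{Pre}, so $\ln Q_n$ is concave in $(w,a)$. By (1) and (3), its oscillation on the square $|w-w_*|\le1$, $|a|\le1$ is at most $C(\ln(nw_*)+n/w_*^3)$. On the concentric square of half the size, a concave function is Lipschitz with constant at most twice this oscillation.

\section{Proof of Lemma \ref{lem:short}}\label{app:short}

The hypotheses give $L/2\le\sigma^2\le4L$, so $w$ is of order $\sqrt L$ and $\delta/\sigma\to0$. In this appendix the constants $C$ do not depend on $A$.

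Let $a=\delta$ in part (1) and $a=-\delta$ in part (2). Let $P_k$ be the supremum, over starting points, of the probability that $k$ successive positions of the walk $V$ under $q$ lie in $[-a,L+a]$. Since $\mu(a)\le L$, Lemma \ref{lem:walk}(3) gives $s\le n\nu(w+2a/\sigma)+C\ln L$. Lemma \ref{lem:walk}(2) then gives
\begin{equation}\label{eq:key}
e^{ks/n}P_{k-1}\le L^C\qquad(1\le k\le n).
\end{equation}

(1) Under the bridge law, each coordinate of $x_j$ has variance at most $n/8$. Also $r\le L^6/2$. The expected number of working routes that leave the disc of radius $L^6$ about $\Sc$ is therefore at most $e^se^{-L^7}\le e^{L^6-L^7}$.

Call the $j$th relay \emph{low} if $V_j<-\delta$ and \emph{high} if $V_j>L+\delta$. Suppose that a working route stays in the disc but not in the corridor. Among its relays outside the corridor, either the first is low, or the last is high, or a high one is directly followed by a low one. So there is a working chain, with all inner relays in the corridor, that runs
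\begin{enumerate}
\item[(i)] from $\Sc$ to a low relay, or
\item[(ii)] from a high relay to $\Dc$, or
\item[(iii)] from a high relay in the disc to a low relay.
\end{enumerate}
By \eqref{eq:tilt} and \eqref{eq:key}, the expected number of chains of type (i) is at most
\[
\sum_{k=1}^me^{ks/n}e^{-\delta}P_{k-1}\le nL^Ce^{-\delta}.
\]
Exchanging $\Sc$ and $\Dc$ replaces $V_j$ by $L-V_{n-j}$, so the same bound holds for type (ii). For type (iii) we sum over the two end indices and integrate over the first relay. Since $V$ drops by more than $L+2\delta$, the expected number is at most
\[
n^2\cdot\rho\pi L^{12}\cdot e^{-L-2\delta}L^C\le n^2L^Ce^{-2\delta}.
\]
As $n\le L^5$, all these terms add up to at most $1/L$ when $A$ is large. By Lemma \ref{lem:poisson}, no route inside the corridor works with probability at least $e^{-\mu(\delta)}$. This proves (1).

(2) Let $\mathcal A$ be the family described in the statement. The two coordinates of the bridge are independent, and the second exceeds $\sqrt n\ln L$ in absolute value with probability at most $2ne^{-4(\ln L)^2}$. So the mean $\mu$ of $N$ satisfies $\mu\ge\mu(-\delta)-L^{-2}$.

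Put $b=u+L/(2nu)$. The $j$th relay of a route in $\mathcal A$ lies in the strip
\begin{equation}\label{eq:strip}
jb-\frac{L}{2u}<x^{(1)}<jb .
\end{equation}
Since $\tau\ge mL/2$, we have $L/(2u)\le b$, and these strips are disjoint. Two routes in $\mathcal A$ can thus share a relay only at the same index.

Plant $z\in\mathcal A$, and write $z_0=\Sc$ and $z_n=\Dc$. Another working route that uses an added point must contain a detour. By this we mean a working chain of $k=j-i\ge2$ hops from $z_i$ to $z_j$, with $(i,j)\ne(0,n)$, whose inner relays belong to the original process and lie in the corridor. For such a pair, $V_j(z_j)-V_i(z_i)\le L-\delta$. Apply \eqref{eq:tilt} and bound the last factor $q$ by $1/\pi$. The expected number of detours from $z_i$ to $z_j$ is at most
\[
\frac1{\pi\rho}\,e^{L-\delta}\,e^{ks/n}P_{k-1}\le L^Ce^{-\delta}.
\]
So Lemma \ref{lem:poisson} applies with $\vartheta=n^2L^Ce^{-\delta}$, which is at most $L^{-2}$ when $A$ is large. This proves (2).

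\section{Proof of Lemma \ref{lem:long}}\label{app:long}

Define the \emph{lead} of a chain $x_i,\dots,x_j$ as $Y=2v(x_j^{(1)}-x_i^{(1)}-(j-i)v)$. Leads add under concatenation. A \emph{sprint} is a working chain of relays, labelled with its starting index $i$, whose lead is at least $W$ while every proper subchain has lead less than $W$. Every proper initial part of a sprint has lead in $(0,W)$, because both it and the remaining part have lead less than $W$.

For a single hop $z$ with lead $Y(z)$,
\[
\rho Ge^{-|z|^2}=e^{L-v^2}e^{-Y(z)}\,\pi^{-1}e^{-|z-(v,0)|^2},
\]
and under the last factor $Y(z)$ is $N(0,2v^2)$. Fix a starting point and a starting index. By Lemma \ref{lem:walk}(2) and \eqref{eq:cond},
\[
\E\sum_{\text{sprints}}e^Y\le\sum_{k\ge1}e^{k(L-v^2)}\,C\sqrt\omega\,e^{-(k-1)\nu(\omega)}\le\frac{C\sqrt\omega}\eta .
\]
Since $Y\ge W\ge1$, we have $e^{Y/W}\le e^{1-W}e^Y$. Hence $\E\sum e^{Y/W}\le C\sqrt\omega\,e^{-W}/\eta$.

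Put $\chi=\eta/(12W\sqrt{L+1})$ and
\[
Z=\sum_{k\ge0}\ \sum\ \prod_{l=1}^k\exp\Big(\frac{Y_l}W-\chi|y_l-y_{l-1}|-\chi(i_l-i_{l-1})\Big).
\]
The inner sum runs over $k$-tuples of sprints with no relay in common, with leads $Y_l$, starting points $y_l$ and starting indices $0<i_1<\dots<i_k$. Here $y_0=\Sc$ and $i_0=0$. As the sprints are disjoint, the Mecke formula gives $\E Z\le\sum_k\Theta^k$, where
\[
\Theta=\rho\cdot\frac{2\pi}{\chi^2}\cdot\frac1\chi\cdot\frac{C\sqrt\omega\,e^{-W}}\eta .
\]
For a suitable $C_0$, condition \eqref{eq:cond} gives $\Theta\le\frac12$. Thus $\E Z\le2$.

We now exclude two events. The first is that some first or last hop longer than $\sqrt{L+\ln n}$ succeeds. It has probability at most $2\kappa e^{-L-\ln n}=2/n$. The second is that some working $m$-hop chain from $\Sc$ has squared hop lengths adding up to more than $2m(L+1)$. Since $\int\rho Ge^{-|z|^2/2}dz=2\kappa$, it has probability at most $(2\kappa)^me^{-m(L+1)}=(2/e)^m$.

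Suppose that neither event occurs and that a route works. Its first $m$ hops have total length at most $m\sqrt{2(L+1)}$. The chain $x_1,\dots,x_m$ has lead at least
\[
Y_*=2n\eta-4v\sqrt{L+\ln n}.
\]
Among its subchains with lead at least $W$, take one that ends first and, subject to that, starts last. It is a sprint. Repeat on the part of the chain that begins at its last relay, for as long as possible.

Each leftover piece has lead less than $W$, and every piece but the last is followed by a sprint. So the sprints have total lead at least $(Y_*-W)/2$. The odd-numbered sprints have no relay in common, and the same holds for the even-numbered ones. One of these two families has total lead at least $(Y_*-W)/4$. For that family,
\[
\sum_l\big(|y_l-y_{l-1}|+i_l-i_{l-1}\big)\le3n\sqrt{L+1}.
\]
Therefore $\ln Z\ge(Y_*-W-n\eta)/(4W)$, and Markov's inequality completes the proof.

\section{An Oriented Percolation Estimate}\label{app:perc}

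Both lower bounds on the capacity use the following form of the standard contour argument \cite{Du}.

\begin{lemma}\label{lem:perc}
Consider the grid $\{0,\dots,N_1\}\times\{0,\dots,N_2\}$ with $|N_1-N_2|\le1$, whose edges point up or right. Suppose that any $k$ given edges are all closed with probability at most $p^k$. Then the probability that no open oriented path joins $(0,0)$ to $(N_1,N_2)$ tends to zero as $p\to0$, uniformly in $N_1$ and $N_2$.
\end{lemma}

\begin{IEEEproof}
Let $U$ be the set of sites reachable from $(0,0)$, and suppose that $(N_1,N_2)\notin U$. Consider the component of $(N_1,N_2)$ in the complement of $U$. Its edge boundary is dual to a self-avoiding path from the left or top side of the grid to the bottom or right side, with $U$ on its right. Each downward or rightward step of this path crosses an edge that points out of $U$, and such an edge is closed.

These steps raise $x-y$ by one, and the other steps lower it by one. The path starts where $x-y\le0$ and ends where $x-y\ge0$. So a path of length $\ell$ crosses at least $\ell/2$ closed edges, which are determined by the path. It also has at most $2(\ell+1)$ possible starting points. The probability is thus at most $\sum_{\ell\ge1}2(\ell+1)3^\ell p^{\ell/2}$.
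\end{IEEEproof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Throughout, $\kappa$ is large. We must show that $\tau_m(\epsilon)=\tub-\Delta_m+O(\Ec)$.

\subsection{Routes with $n\le L^5$}

Put $s_0=\ln(n/G)+\ln\ln(1/\epsilon)$ and $s_1=s_0+\Delta_m$, so that $\tub-\Delta_m=mL-s_1$. Let
\[
J=[s_0,\ s_1+\ln L+n/L].
\]
For $s\in J$, \eqref{eq:Delta} gives $|s|\le C(\ln L+n/L)$. Hence $\tau=(1+o(1))mL$ and $|w-w_m|+\delta/\sigma=O(\ln L/\sqrt L)$. By Lemma \ref{lem:walk}(4),
\begin{equation}\label{eq:mu}
\ln\mu(\pm\delta)=\ln\ln\frac1\epsilon+s-s_1+O(\Ec)\qquad(s\in J).
\end{equation}

If $s<s_0$, then $\pout\ge\exp(-Ge^s/n)>\epsilon$ by Lemma \ref{lem:poisson}. If $s_0\le s\le s_1-C\Ec$ with $C$ large, then \eqref{eq:mu} gives $\mu(\delta)\le e^{-1/\sqrt L}\ln(1/\epsilon)$. Lemma \ref{lem:short}(1) then gives $\pout\ge\epsilon+c/\sqrt L-1/L>\epsilon$. This proves the upper bound on $\tau_m(\epsilon)$.

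At the left end of $J$ we have $\mu(-\delta)\le\ln(1/\epsilon)$. At the right end $\mu(-\delta)\ge\sqrt L$, by \eqref{eq:mu} and $\Ec=o(\ln L+n/L)$. By continuity, $\mu(-\delta)$ takes every intermediate value. Choose $s\in J$ with $\mu(-\delta)=e^{1/\sqrt L}\ln(1/\epsilon)$. Then $s=s_1+O(\Ec)$ by \eqref{eq:mu}, and $\pout\le\epsilon$ by Lemma \ref{lem:short}(2). This proves the lower bound.

\subsection{Upper Bound for $n>L^5$}

By \eqref{eq:Delta}, in this range the theorem is equivalent to
\begin{equation}\label{eq:slope}
\tau_m(\epsilon)/n=L-\nu_*+O(\ln L/L^2).
\end{equation}
Apply Lemma \ref{lem:long} with
\[
\eta=L^{-2},\qquad W=L+14\ln L,\qquad v^2=L-\nu_*+C_1\ln L/L^2 .
\]
Then $\omega=\sqrt{L/2}+O(\ln L/\sqrt L)$, so $\nu(\omega)\ge\nu_*-C\ln L/L^2$ by Lemma \ref{lem:walk}(1). For large $L$ this $C$ does not depend on $C_1$, so the first condition in \eqref{eq:cond} holds when $C_1$ is large. The left side of the second condition is $O(L^{-9})$, so that condition holds too.

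For $n>L^5$ we have $4v\sqrt{L+\ln n}+W\le n\eta/2$ and $n\eta/W\to\infty$. Hence $\pout\to1$ uniformly whenever $\tau/n\ge(v+\eta/v)^2=v^2+O(L^{-2})$. This is the upper bound in \eqref{eq:slope}.

\subsection{Lower Bound for $n>L^5$}

Let $N=\lfloor n/(2L^4)\rfloor$, and write $n=k_1+\dots+k_{2N}$ with integers $k_b\in[L^4/2,2L^4]$. By the first part of this proof, applied to $k_b$ hops, there is a distance $r_b$ at which $\mu(-\delta)=\sqrt L$. By \eqref{eq:Delta} and \eqref{eq:mu},
\[
(r_b/k_b)^2=L-\nu_*+O(\ln L/L^2).
\]
Changing $r_b$ by at most $2/L$ changes $s$ by $O(L^{-1/2})$, and changes $w$ and $\delta/\sigma$ by $O(1/(k_bL))$. By Lemma \ref{lem:walk}(4), we still have $\mu(-\delta)=(1+o(1))\sqrt L$.

Put $h=L^2\ln L$ and $\ell_b=\sqrt{r_b^2-h^2}$. Place the site $(i,j)\in\{0,\dots,N\}^2$ at the point
\[
(\ell_1+\dots+\ell_{i+j},\ (i-j)h),
\]
and call the sites with $i+j=b$ column $b$. Let $\Sc$ and $\Dc$ be the sites $(0,0)$ and $(N,N)$, so that $r=\sum_b\ell_b$. Since $h^2/k_b^2=o(L^{-2})$,
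\[
\tau/n=(r/n)^2\ge\min_b(\ell_b/k_b)^2\ge L-\nu_*-C\ln L/L^2 .
\]
It remains to show that $\pout\to0$ at this distance.

The \emph{hub} of a site is the nearest relay in the square of side $1/L$ centred at the site, if there is one. The hubs of the two end sites are $\Sc$ and $\Dc$. An edge from column $b-1$ to column $b$ is open if both hubs exist and are joined, in the corresponding slots, by a working $k_b$-hop chain as in Lemma \ref{lem:short}(2). The lemma is applied in coordinates aligned with the two hubs.

By \eqref{eq:strip}, the region allowed for the relays of this chain stops at least $c\sqrt L$ short of each hub, measured along the line through the hubs. Its half-width is at most $2h$. The line has slope $O(h/r_b)$, and $h^2/r_b=o(1)$. So the region lies between the two columns, avoids all hub squares, and stays within vertical distance $Ch$ of the two sites.

This has two consequences. First, conditioning on the hubs leaves the relays in the region Poisson. A hub square is empty with probability $e^{-\rho/L^2}$, so Lemma \ref{lem:short}(2) shows that an edge is closed with probability at most $2/L$. Second, the state of an edge is determined by the nodes and links in a deterministic set that meets at most $C$ of the corresponding sets of other edges. Any $k$ edges therefore include at least $ck$ independent ones, and they are all closed with probability at most $(2/L)^{ck}$.

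By Lemma \ref{lem:perc}, an open oriented path joins the end sites with probability tending to one, uniformly in $n$. The chains along it use disjoint regions, so together they form a working route with exactly $n$ hops.

\section{Proof of Theorem \ref{thm:sir}}\label{app:sir}

Fix $\eta\in(0,\frac14)$. Constants may now depend on $\alpha$, $\beta$ and $\eta$. Here $\rho=\kappa/\pi$. Let $I$ be the interference at $\Dc$ in slot $n$. It is almost surely positive and finite, and its law does not depend on $\kappa$, $m$ or $r$.

\subsection{Upper Bound}

We use a fractional moment, as is common for directed polymers (see e.g.\ \cite{La}). Tile the plane with unit squares centred at the points of $\mathbb Z^2$. Suppose that hop $j$ goes from the square with centre $a_{j-1}$ to the square with centre $a_j$, and let $d_j=|a_j-a_{j-1}|$. Given $\Pi_j$, it succeeds with probability at most $e^{-B_j}$, where
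\[
B_j=\sum_{z\in\Pi_j}f\Big(\frac{|z-a_j|+1}{d_j-2}\Big)\quad\text{if }d_j>2,\qquad B_j=0\quad\text{otherwise}.
\]
For $d_j>2$, the Laplace functional of $\Pi_j$ gives
\[
-\ln\E e^{-tB_j}=\frac{(d_j-2)^2}K\int_{\mathbb R^2}\Big(1-e^{-tf(|z|+1/(d_j-2))}\Big)dz .
\]
Divide by $td_j^2$, let $d_j\to\infty$, and then let $t\downarrow0$. By monotone convergence and \eqref{eq:alpha}, the limit is $\alpha/2$. So we can fix $t\in(0,1)$ such that, for all $d_j$,
\[
\E e^{-tB_j}\le C\exp\big(-t(1-\eta)\tfrac\alpha2d_j^2\big).
\]

Given the interferers, the expected number of working chains from $\Sc$ through the squares $a_1,\dots,a_m$ is at most $\rho^m\prod_je^{-B_j}$. We have $\min(1,x)\le x^t$, and the slots are independent. So such a chain exists with probability at most
\[
(C\kappa^t)^m\exp\Big(-t(1-\eta)\frac\alpha2\sum_jd_j^2\Big).
\]
Define $r'$ by $r'^2=\frac{1+\eta}{1-2\eta}\cdot\frac2\alpha m^2L$. If the last relay is at distance at least $r'+1$ from $\Sc$, then $\sum_jd_j^2\ge r'^2/m$. Split $1-\eta$ as $(1-2\eta)+\eta$, and use the second part to sum over all sequences of squares. Such a chain then exists with probability at most $(C\kappa^{-t\eta})^m$, which tends to zero uniformly in $m$.

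Given $I$, the expected number of relays that reach $\Dc$ from a distance greater than $\eta\sqrt L$ is
\[
\rho\int_{|x|>\eta\sqrt L}e^{-\beta I|x|^\alpha}dx .
\]
This tends to zero because $\alpha>2$. By bounded convergence, the probability that such a relay exists tends to zero as well. Hence $\pout\to1$ uniformly over $m$ and $r>r'+1+\eta\sqrt L$. Since $\tau=r^2/n$ and $\eta$ is arbitrary, the upper bound follows.

\subsection{Lower Bound}

Define $d$ by $(1+\eta)\frac\alpha2d^2=(1-\eta)L$, and put $\ell=d-3$. Take $N_1=\lceil m/2\rceil$ and $N_2=\lfloor m/2\rfloor$. To the grid site $(i,j)$ assign the unit square centred at $((i+j)\ell,\,i-j)$, which lies in column $i+j$. By isotropy we may place $\Sc$ and $\Dc$ at the centres of the first and last squares, so that $r\ge m\ell$. Points in the squares of adjacent sites are at most $d$ apart.

For a square $a$ in column $b\ge1$, put
\[
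\bar H_a=\int_aH_b(y,d)\,dy=\sum_{z\in\Pi_b}f_a(z),\qquad f_a(z):=\int_af(|z-y|/d)\,dy .
\]
By \eqref{eq:alpha}, $\E\bar H_a=\frac\alpha2d^2$. Call $a$ \emph{bad} if $\bar H_a\ge(1-\eta)L=(1+\eta)\frac\alpha2d^2$.

Let $U$ be a set of squares in one column. They are disjoint and lie in a strip of width one, so
\[
\sum_{a\in U}f_a(z)\le d\int_{\mathbb R}f(|t|)\,dt=:C_2d\qquad\text{for all }z .
\]
Take $\theta=\ln(1+\eta/2)/(C_2d)$. The Laplace functional and the inequality $e^x-1\le xe^x$ give
\[
\ln\E\exp\Big(\theta\sum_{a\in U}\bar H_a\Big)\le\theta\Big(1+\frac\eta2\Big)\frac\alpha2d^2|U| .
\]
By Markov's inequality, all squares of $U$ are bad with probability at most $p_1^{|U|}$, where $p_1=e^{-cd}$. Different columns use different slots, so this bound holds for every set of squares.

We now explore the columns in order. The origin is \emph{reached}, and $\Sc$ holds the packet there. For each site in column $b$ choose a transmitter. If the site has a reached predecessor, choose a node that holds the packet there. Otherwise use an artificial transmitter at the centre of a predecessor's square, with fresh fading gains. The site is open if at least $\kappa^{\eta/2}$ relays in its square decode this transmitter in slot $b$. It is reached if it is open and has a reached predecessor, and those relays then hold the packet.

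Given all the interferers and the earlier columns, the numbers of decoding relays in the squares of column $b$ are independent Poisson variables. For a square $a$ that is not bad, Jensen's inequality shows that the mean is at least
\[
\rho\int_ae^{-H_b(y,d)}dy\ge\rho e^{-\bar H_a}\ge\kappa^\eta/\pi .
\]
Such a site is closed with conditional probability at most $p_2=o(1)$. Summing over the possible subsets of bad squares, we find that any $k$ given sites are all closed with probability at most $(p_1+p_2)^k$.

Call an edge closed if its head is closed. Any $k$ edges have at least $k/2$ distinct heads, so Lemma \ref{lem:perc} applies with $p=\sqrt{p_1+p_2}\to0$. With probability tending to one, uniformly in $m$, the last site is reached. In that case at least $\kappa^{\eta/2}$ relays within distance one of $\Dc$ are the ends of working $m$-hop chains from $\Sc$.

Slot $n$ has not been used so far. All these relays fail to reach $\Dc$ with probability at most $\E(1-e^{-\beta I})^{\kappa^{\eta/2}}$, which tends to zero. Thus $\pout\to0$ at
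\[
\tau\ge\frac{m^2\ell^2}{n}=(1-o(1))\,\frac{1-\eta}{1+\eta}\cdot\frac2\alpha\cdot\frac{m^2}{m+1}\,L .
\]
Since $\eta$ is arbitrary, the proof is complete.

\end{document}
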